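\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\tP}{\mathtt P}
\newcommand{\tQ}{\mathtt Q}
\newcommand{\la}{\lambda}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sRSK}{\mathrm{sRSK}}
\newcommand{\emp}{\varnothing}

\begin{document}

\title{Uniqueness of super RSK correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muth constructed a super RSK bijection with the symmetry property. We show that it is essentially the only insertion algorithm which respects restriction and whose output shape does not depend on how even and odd letters are interleaved. When both alphabets contain both parities and the recording alphabet has at least three letters, the only such algorithms are Muth's and its dual conjugate, so symmetry is forced. The bound three is sharp. We also extend Muth's theorem to partially ordered alphabets, where a symmetric correspondence exists exactly when both have width at most two.
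\end{abstract}

\maketitle

\section{Introduction}

The correspondence of Robinson \cite{Ro} and Schensted \cite{S} matches permutations with pairs of standard tableaux of equal shape, and Knuth \cite{K} extended it to biwords and semistandard tableaux. This RSK correspondence is computed by an insertion algorithm, which treats the two rows of a biword very differently. It nevertheless has a symmetry property: swapping the two rows swaps the two tableaux.

In the theory of superalgebras letters are even or odd, and the relevant objects are restricted superbiwords and semistandard supertableaux. Bonetti, Senato and Venezia \cite{BSV} gave a bijection in this setting, but it is not symmetric. Muth \cite{M} used Haiman's mixed insertion \cite{H1} to construct a symmetric bijection $\sRSK$, and Hage \cite{Hag} later found another, based on the super plactic monoid. These are existence theorems. Symmetry does not single out either bijection, and one obtains many more by varying the local rules in Fomin's growth diagrams \cite{F}.

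We prove that Muth's bijection is canonical. The definition of a supertableau depends on a \emph{shuffle}, that is, an interleaving of the chain of even letters with the chain of odd letters. For $\mathfrak{gl}(m|n)$ this is the choice of a Borel subalgebra with given even part. Biwords and shapes make sense without this choice. Suppose then that for every pair of shuffles of the alphabets $\X$ and $\Y$ we have a content-preserving bijection $w\mapsto(\tP,\tQ)$ such that:
\begin{enumerate}
\item[(a)] $\tP$ is built by inserting, for each $y\in\Y$ in turn, the letters paired with $y$, and $\tQ$ records the growth;
\item[(b)] deleting from $w$ the biletters whose $\X$-letter exceeds $x$ deletes from $\tP$ the entries which exceed $x$;
\item[(c)] the shape does not depend on the shuffles.
\end{enumerate}
The rule in (a) may be any function of the current tableau and the letters to be inserted. It may depend on $y$ and on the shuffles, and it need not involve bumping. We show that there are only two solutions, and that both are symmetric.

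Several earlier results bear on this. Regev and Seeman \cite{RS} proved shuffle invariance for the insertion of words. Our construction in \S\ref{consec} is assembled from known ideas: it reads off Schensted shapes along nested intervals, as in the work of Haiman \cite{H1} and Shimozono and White \cite{SW}, and as in the scrambled RSK of Garver, Patrias and Thomas \cite{GPT} and Dauvergne \cite{D}. What is new is the converse, that every solution arises in this way. Classical RSK has characterizations of other kinds. Lascoux and Sch\"utzenberger \cite{LS} characterized the plactic monoid by a universal property (see \cite{EP}), and the RSK local rule is forced by the Yang--Baxter equation for a particular vertex model (see \cite{P}). Conditions (a)--(c) mention neither free Schur functions nor vertex weights, and they concern a single pair of finite alphabets.

The paper is organized as follows. In \S\ref{prelimsec} we fix notation and state the axioms, allowing partially ordered alphabets. In \S\ref{consec} we construct solutions. In \S\ref{stripsec} we prove a connectivity theorem for plactic classes, on which the rest depends. In \S\ref{uniqsec} we prove the main result, which is Theorem \ref{main} below.

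\medskip
\noindent{\bf Theorem 1} (Uniqueness){\bf .} {\em Let $\X$ and $\Y$ each contain letters of both parities. If $|\Y|\geq3$, then the only solutions of {\rm(a)--(c)} are $\sRSK$ and its dual conjugate. If $|\Y|=2$, there are infinitely many.}
\medskip

\noindent With one more letter we can dispense with all structure on $\X$; see Theorem \ref{plactic} and Example \ref{exotic}.

\medskip
\noindent{\bf Theorem 2} (Uniqueness of insertion){\bf .} {\em Let $\Y$ contain both parities, with $|\Y|\geq4$. If {\rm(a)} holds and $\tP$ does not depend on the shuffle of $\Y$, then, up to relabeling tableaux, $\tP$ is the plactic tableau for some total order on $\X$. This fails for $|\Y|=3$.}
\medskip

\noindent In \S\ref{symsec} we replace shuffles by the linear extensions of arbitrary partial orders, with arbitrary parities, and find the exact range of Muth's symmetry theorem (Theorem \ref{symthm}). The terms \emph{connected} and \emph{ample} are defined in \S\ref{alph}.

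\medskip
\noindent{\bf Theorem 3} (Symmetry){\bf .} {\em Two partially ordered alphabets, each with at least two letters, admit a symmetric correspondence if and only if both have width at most two. If moreover one is connected and the other is ample, they admit exactly two.}

\section{Preliminaries}\label{prelimsec}

We omit the words `super', `restricted' and `semistandard' from now on.

\subsection{Alphabets}\label{alph}
An \emph{alphabet} is a finite set of letters, each even or odd, with a partial order $<$. An \emph{ordering} is a linear extension of $<$, and an \emph{ideal} is a downward closed subset. For a letter $t$ put
\[
J(t)=\{s\mid s\not>t\}.
\]
Both $J(t)$ and $J(t)\setminus\{t\}$ are ideals. The \emph{width} is the largest size of an antichain. An alphabet is
\begin{itemize}
\item \emph{connected} if the graph joining incomparable letters is connected;
\item \emph{ample} if it is connected of width two, and some non-maximal letter has the same parity as some maximal letter;
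\item \emph{split} if both parities occur, and two letters are comparable exactly when they have the same parity.
\end{itemize}
The orderings of a split alphabet are its shuffles. A split alphabet is ample if and only if it has at least three letters.

A total order $\prec$ is \emph{admissible} if every ideal is a $\prec$-interval. In that case $t$ is the first or the last letter of $J(t)$. By Dilworth's theorem an alphabet of width at most two can be partitioned into two chains, and listing one downward and then the other upward gives an admissible order. For a split alphabet, the odd letters downward followed by the even letters upward give \emph{Muth's order} \cite[\S2.1]{M}.

\subsection{Tableaux and biwords}
A \emph{$t$-strip} is a horizontal strip if $t$ is even and a vertical strip if $t$ is odd. Given a list $t_1,\dots,t_k$ of the letters, a \emph{tableau} is a chain of partitions $\emp=\mu^0\subseteq\dots\subseteq\mu^k$ in which each $\mu^i/\mu^{i-1}$ is a $t_i$-strip, thought of as filled with $t_i$. By the Pieri rules, the number of tableaux of given shape and content does not depend on the list. If there are $p$ even and $q$ odd letters, a tableau of shape $\mu$ exists if and only if $\mu_{p+1}\leq q$ \cite{BR}. We then say that $\mu$ \emph{fits} the alphabet.

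Let $\X$ and $\Y$ be alphabets, regarded as disjoint. A \emph{biword} is a finite multiset of biletters $(x,y)\in\X\times\Y$ in which biletters of mixed parity are not repeated. Its \emph{left} and \emph{right contents} are its multisets of letters from $\X$ and from $\Y$. Swapping the entries of each biletter of $w$ gives $w^\inv$. For a subset $I$ of either alphabet, $w|_I$ consists of the biletters having a letter in $I$. For $t\in\Y$ we write $w|_t$ for $w|_{\{t\}}$, and $w\setminus t$ for the rest of $w$. A \emph{top letter} of $w$ is a maximal element of its set of right letters.

\subsection{Insertions and correspondences}

\begin{Definition}
Fix an ordering of $\X$. An \emph{insertion} on $(\X,\Y)$ assigns to each biword $w$ a tableau $\tP(w)$ whose content is the left content of $w$, and whose shape we call $\sh(w)$, so that:
\begin{enumerate}
\item[(I1)] For every ordering of $\Y$, the shapes $\sh(w|_J)$, with $J$ running over the initial segments, form a tableau $\tQ(w)$, and $w\mapsto(\tP(w),\tQ(w))$ is a bijection onto the pairs of tableaux of equal shape.
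\item[(I2)] If $t$ is a top letter of both $w$ and $w'$, $w|_t=w'|_t$, and $\tP(w\setminus t)=\tP(w'\setminus t)$, then $\tP(w)=\tP(w')$.
\end{enumerate}
\end{Definition}

Note that by (I1), $\sh(w)/\sh(w\setminus t)$ is a $t$-strip for every top letter $t$ of $w$.

\begin{Definition}
A \emph{correspondence} on $(\X,\Y)$ is a map $\sh$ from biwords to partitions such that, for every ordering of $\X$, the shapes $\sh(w|_I)$, with $I$ running over the initial segments, form a tableau $\tP(w)$, and $\tP$ is an insertion. It is \emph{symmetric} if $v\mapsto\sh(v^\inv)$ is a correspondence on $(\Y,\X)$. The latter then sends $w^\inv$ to $(\tQ(w),\tP(w))$.
\end{Definition}

For split alphabets, correspondences are exactly the solutions of (a)--(c). Insertions and correspondences restrict to subalphabets. They are also preserved by \emph{duality}, which changes the parity of every letter of $\X$ and $\Y$ and conjugates every shape.

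\subsection{Permutations}
For a word $\pi$ of distinct integers, let $P(\pi)$ and $Q(\pi)$ be its Schensted tableaux and $\la(\pi)$ their shape. We use the following classical facts \cite[Chapter 7 and Appendix 1]{St}.
\begin{enumerate}
\item[(R1)] The map $\pi\mapsto(P(\pi),Q(\pi))$ is a bijection from permutations to pairs of standard tableaux of equal shape. The tableau $Q(\pi)$ is the chain of shapes of prefixes of $\pi$, and $P(\pi)=Q(\pi^{-1})$. For a concatenation, $P(uv)$ depends only on $P(u)$ and $P(v)$.
\item[(R2)] We have $\pi_i<\pi_{i+1}$ if and only if $i+1$ is strictly right of $i$ in $Q(\pi)$, and $\pi_i>\pi_{i+1}$ if and only if it is strictly below. Reversing the positions of $\pi$, or reversing its values, conjugates $\la(\pi)$.
\item[(R3)] Let $\nu=\la(\pi)$, and let $\rho,\tau,\kappa$ be the shapes after deleting the last entry, the first entry, and both. Then $\rho$ and $\tau$ lie between $\kappa$ and $\nu$, and $\rho\neq\tau$ unless $\nu/\kappa$ is a domino.
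\end{enumerate}
Here (R3) is the local rule for jeu de taquin \cite[\S A1.2]{St}.

\section{Construction}\label{consec}

\subsection{Standardizing biwords}
Fix total orders $\prec$ on $\X$ and $\Y$. Given left and right contents of size $n$, cut the positions $1,\dots,n$ into consecutive blocks, indexed by $\Y$ in the order $\prec$, with sizes given by the right content. Cut the values $1,\dots,n$ likewise, using $\X$. Call a permutation $\pi$ \emph{compatible} if $\pi$ increases on even blocks of positions and decreases on odd ones, and $\pi^{-1}$ does the same on blocks of values.

Replacing each pair $(\pi_i,i)$ by the letters indexing its blocks is a bijection from compatible permutations to biwords with the given contents. Indeed, compatibility prescribes the relative order of any two biletters in both coordinates, up to exchanging equal biletters, and it is contradictory only for a repeated mixed biletter. Write $\pi(w)$ for the permutation of $w$, and put
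\[
\la(w)=\la(\pi(w)).
\]
Deleting biletters from $w$ deletes the corresponding entries of $\pi(w)$, up to renumbering. Write $w\equiv w'$ if $w$ and $w'$ have the same left content and $P(\pi(w))=P(\pi(w'))$.

A \emph{flag} is a chain of intervals $F_1\subset\dots\subset F_n=\{1,\dots,n\}$ with $|F_i|=i$. Let $Q_F(\pi)$ be the chain of shapes of the restrictions of $\pi$ to the $F_i$.

\begin{Lemma}\label{flags}
For each flag $F$ there is a shape-preserving permutation of the standard tableaux which takes $Q(\pi)$ to $Q_F(\pi)$ for all $\pi$.
\end{Lemma}
\begin{proof}
Changing only $F_1$ does not change $Q_F$. If we change only $F_i$, where $i\geq2$, then $F_{i+1}$ is $F_{i-1}$ with a point added at each end. By (R3) the effect on $Q_F$ is to exchange $i$ and $i+1$ unless they are adjacent. Such changes join any flag to the flag of prefixes: the first point added on the left can be moved earlier until it is the first point of all, and we repeat.
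\end{proof}

\begin{Theorem}\label{exist}
\begin{enumerate}
\item[(i)] List $\X$ and $\Y$ so that all initial segments are $\prec$-intervals. Then the values of $\la$ on the restrictions of $w$ to initial segments form a pair of tableaux, and this is a bijection from biwords to pairs of tableaux of equal shape. Two biwords have the same first tableau if and only if they are $\equiv$-equivalent.
\item[(ii)] If $\prec$ is admissible on $\Y$, then the first tableau satisfies {\rm(I1)} and {\rm(I2)}.
\item[(iii)] If $\prec$ is admissible on $\X$ and $\Y$, then $\la$ is a symmetric correspondence, and $\la(w^\inv)=\la(w)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(i) Fix the contents. Let $F$ be the flag which takes the blocks of positions in the listed order, the first nonempty one from left to right, and each later one starting next to the part already taken. Define $G$ likewise for the values. By (R1) and Lemma \ref{flags}, $\pi\mapsto(Q_G(\pi^{-1}),Q_F(\pi))$ is a bijection onto pairs of standard tableaux of equal shape, whose first component determines and is determined by $P(\pi)$.

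Suppose the $i$th and $(i+1)$th points of $F$ lie in one block. They are the last two or the first two points of $F_{i+1}$. Apply (R2) to the restriction of $\pi$ to $F_{i+1}$, in the second case after reversing both positions and values. We find that $\pi$ increases on these points exactly when $i+1$ is strictly right of $i$ in $Q_F(\pi)$, and decreases exactly when it is strictly below. So $\pi$ is compatible if and only if, in both tableaux, every even block fills a horizontal strip from left to right and every odd block fills a vertical strip from top to bottom. Such standard tableaux are in bijection with the tableaux of the given content.

(ii) Condition (I1) follows from (i). Let $t,w,w'$ be as in (I2). Then $w$ and $w'$ have the same left content. As $t$ is an end of $J(t)$, its block is last in both $\pi(w)$ and $\pi(w')$, or first in both. From each block of values it takes the largest or the smallest ones, according to this side and the parity of that block. So if it is last, $\pi(w)=ur$ and $\pi(w')=u'r$ with the same word $r$, and $P(u)=P(u')$ because $w\setminus t\equiv w'\setminus t$. Hence $w\equiv w'$ by (R1). The other side is the same.

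(iii) This follows from (ii), since $\pi(w^\inv)=\pi(w)^{-1}$.
\end{proof}

When $\X$ is listed in the order $\prec$, we call the first tableau the \emph{plactic tableau}. By (R2), duality takes $\la$ to the function $\la$ of the dual alphabets, with $\prec$ reversed on $\X$. By (i) it therefore preserves $\equiv$.

\subsection{Comparison with $\sRSK$}

\begin{Lemma}\label{muth}
For split alphabets with Muth's orders, and any shuffles, the bijection of Theorem \ref{exist} is $\sRSK$.
\end{Lemma}
\begin{proof}
The standardization $w^\bullet$ of \cite[Definition 6.1]{M} breaks ties by our compatibility rule, so $\pi(w^\bullet)=\pi(w)$. By \cite[Lemma 6.3]{M}, $\sRSK(w)$ is obtained from $\sRSK(w^\bullet)$ by forgetting superscripts. So we may assume that $w$ has no repeated letters.

Adjoin a biletter $(x,y)$, with $y$ last in the shuffle, and follow a letter $x'$ of the first tableau. Discard the left letters which follow $x'$ in the shuffle. If $x'$ and $y$ are even, they now give the largest value and the last position, so Fomin's local rules \cite[\S7.13]{St} apply. They say that if $x'=x$, then $x'$ is appended to the first row of the tableau of smaller letters; if a smaller letter has taken its node, it is appended to the next row of that tableau; and otherwise it stays. By (R2) the same holds when both letters are odd, and it holds with columns for rows when their parities differ. This is the $\varepsilon$-insertion of \cite[\S3.1]{M}, with $\varepsilon$ the parity of $y$.
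\end{proof}

Reversing Muth's order on $\X$ thus gives the image of $\sRSK$ under duality, which we call its \emph{dual conjugate}.

\begin{Example}
With carets marking odd letters, the biword of \cite[Example 5.1]{M} is
\[
w=\{(\hat3,\hat1),(1,\hat2),(2,2),(3,2),(\hat3,\hat3),(\hat3,\hat3),(\hat2,3),(\hat1,3)\}.
\]
Muth's order is $\hat3\prec\hat2\prec\hat1\prec1\prec2\prec3$, so $\pi(w)=32617845$, and $\sRSK(w)$ has shape $(4,3,1)$ for every pair of shuffles. For the dual conjugate we get $87361245$, of shape $(4,2,1,1)$.
\end{Example}

\section{Behavior of outer strips}\label{stripsec}

In this section $\Y$ is ample, with a fixed admissible order $\prec$. It has exactly two maximal letters $y$ and $z$, and they are the two ends of $\prec$. Put $\Y^\circ=\Y\setminus\{y,z\}$. Using duality, we assume that $y$ is even and that $\Y^\circ$ has $p\geq1$ even letters and $q$ odd letters. We fix any total order $\prec$ on $\X$.

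\begin{Lemma}\label{climb}
Let $\mathcal S$ be a nonempty family of nonempty subsets of $\Y$. Suppose that whenever $t$ is maximal in some $S\in\mathcal S$, and $t'\neq t$ is maximal in $J(t)$, there is $S'\in\mathcal S$ with $\{t,t'\}\subseteq S'\subseteq J(t)$. Then some member of $\mathcal S$ contains $y$.
\end{Lemma}
\begin{proof}
Choose $S$ and $t$ with $J(t)$ as large as possible. Some letter is incomparable with $t$, so $t'$ exists. It is maximal in $S'$, and $J(t)\subseteq J(t')$, so $J(t)=J(t')$. Every letter outside $J(t)$ is therefore above both $t$ and $t'$. As the width is two, such a letter is above all of $J(t)$. Connectedness gives $J(t)=\Y$, so $\{t,t'\}=\{y,z\}$.
\end{proof}

Let $C$ be an $\equiv$-class, of shape $\nu$ and size $n$. For each ordering of $\Y$, the second tableau $\tQ$ of Theorem \ref{exist} identifies $C$ with the $\Y$-tableaux of shape $\nu$. Call $w,w'\in C$ \emph{linked} if they have a common top letter $t$ with $\la(w\setminus t)=\la(w'\setminus t)$. A biword is \emph{spread} if it has at least two distinct right letters. Links generate an equivalence relation on the spread members of $C$, and we call its classes \emph{components}.

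\begin{Lemma}\label{link}
If $w$ and $w'$ are linked through $t$, then $w|_t=w'|_t$ and $w\setminus t\equiv w'\setminus t$.
\end{Lemma}
\begin{proof}
Take an ordering which begins with $J(t)\setminus\{t\}$, followed by $t$. There is a biword $v\equiv w\setminus t$ with $\tQ(v)=\tQ(w'\setminus t)$. Put $w''=v\cup w|_t$. Then $w''\equiv w\equiv w'$ by Theorem \ref{exist}(ii), and so $\tQ(w'')=\tQ(w')$. Hence $w''=w'$.
\end{proof}

For $w\in C$ write
\[
\rho=\la(w\setminus y),\qquad \tau=\la(w\setminus z),\qquad \kappa=\la(w|_{\Y^\circ}).
\]
Thus $y$ occurs $|\nu/\rho|=|\tau/\kappa|$ times in $w$, and $z$ occurs $|\nu/\tau|=|\rho/\kappa|$ times. If $y$ occurs, we can pass to a linked biword with the same $\rho$ and any prescribed $\kappa$, provided that $\kappa$ fits $\Y^\circ$ and $\rho/\kappa$ is a $z$-strip. To see this, use an ordering ending in $z,y$. We call this \emph{refilling $\rho$ with $\kappa$}. If $z$ occurs we can likewise refill $\tau$, with $\tau/\kappa$ a horizontal strip.

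\begin{Lemma}\label{firstrow}
If $\kappa_1=\rho_1$ then $\tau_1=\nu_1$, and if $\kappa_1=\tau_1$ then $\rho_1=\nu_1$.
\end{Lemma}
\begin{proof}
It suffices to show that $\nu_1+\kappa_1\leq\rho_1+\tau_1$. This holds for the four shapes in (R3), with equality unless $\nu/\kappa$ is a vertical domino meeting the first row. The blocks of $y$ and $z$ are at the two ends of $\pi(w)$. Delete their entries one at a time from the outside, and sum the inequality over the resulting grid of subwords.
\end{proof}

\begin{Theorem}\label{conn}
Assume that $n\geq3$ and that $\nu$ has at least two rows. Let $D$ be a component of $C$, and let $D_y$ be the set of its members in which $y$ occurs.
\begin{enumerate}
\item[(i)] Some $w\in D$ has a top letter $t$ for which $\la(w\setminus t)$ has at least two rows.
\item[(ii)] Either some member of $D_y$ has $\rho=(\nu_2,\nu_3,\dots)$, or $\nu$ has two rows and some member of $D_y$ has $\rho=(\nu_1)$.
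\item[(iii)] If $n\geq4$ and $|\Y|\geq4$, then $D$ is the only component of $C$.
\item[(iv)] If $n=3$, then some member of $D$ has three distinct right letters.
\end{enumerate}
\end{Theorem}
\begin{proof}
We first show that $D_y$ is nonempty. Let $t$ be a top letter of $w\in D$, and let $t'\neq t$ be maximal in $J(t)$. Take an ordering which begins with $J(t)\setminus\{t,t'\}$, followed by $t',t$. If $t'$ does not occur in $\tQ(w)$, write it into a removable node of the nonempty shape $\la(w\setminus t)$. This gives the tableau of a biword linked to $w$. So Lemma \ref{climb} applies to the sets of right letters of the members of $D$. There are now two cases.

(a) Suppose that some member of $D_y$ has $\rho$ with at least two rows. Then (i) holds. Refill $\rho$ with
\[
\kappa=\begin{cases}(\rho_1,\rho_3,\rho_4,\dots)&\text{if $z$ is even,}\\
(\rho_1,\rho_2-1,\rho_3-1,\dots)&\text{if $z$ is odd,}\end{cases}
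\]
where negative parts are read as zero. This fits $\Y^\circ$, because $\rho$ fits $\Y^\circ\cup\{z\}$ and $p\geq1$. Now $z$ occurs, and $\tau_1=\nu_1$ by Lemma \ref{firstrow}. Refill $\tau$ with $(\tau_2,\tau_3,\dots)$, which fits $\Y^\circ$ because $\tau_{p+2}\leq q$. Then $\nu/\rho$ is a horizontal strip of size $\nu_1$, so $\rho=(\nu_2,\nu_3,\dots)$.

(b) Suppose that $\rho$ is a single row for every member of $D_y$. Then $\nu$ has two rows. Refill some $\rho=(r)$ with $(r-1)$, so that $|\tau|=n-1$. If $\tau=(n-1)$, then $\nu=(n-1,1)$, and we refill $\tau$ with $\kappa=(n-2)$. Now $y$ and $z$ each occur once and $\nu/\kappa$ is not a domino, so (R3) gives $\rho=(n-2,1)$, a contradiction. Hence $\tau$ has two rows, which proves (i). Refilling $\tau$ with $(\tau_1)$ gives a member of $D_y$ with $\rho=(\nu_1)$, by Lemma \ref{firstrow}. This completes the proof of (ii).

If $n\geq4$ and $|\Y|\geq4$, then in case (b) we may instead refill $\tau$ with $(\tau_1,1)$ if $\tau_2\geq2$, and with $(\tau_1-1,1)$ if $\tau_2=1$. These fit $\Y^\circ$, and give a member of $D_y$ for which $\rho$ has two rows. So case (b) cannot occur. Thus every component has a member containing $y$ with $\rho=(\nu_2,\nu_3,\dots)$. All such members are linked, which proves (iii).

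For (iv), take a member of $D_y$. If $|\rho|=2$, refill $\rho$ with $(1)$. If $|\rho|=1$, refill $\rho$ with $\emp$, so that $|\tau|=2$, and then refill $\tau$ with $(1)$.
\end{proof}

\begin{Remark}
Part (iii) plays the role that the connectedness of Haiman's dual equivalence classes \cite{H2} plays for standard tableaux.
\end{Remark}

\section{Uniqueness}\label{uniqsec}

\subsection{Reduction to small biwords}
Let $\Y$ be ample, with a fixed admissible order, and let $\tP$ be an insertion on $(\X,\Y)$. By duality we may keep the conventions of \S\ref{stripsec}.

\begin{Lemma}\label{words}
Let $x_1\cdots x_k$ be a word in $\X$, with $k\leq|\Y|$. The tableau $\tP(\{(x_1,s_1),\dots,(x_k,s_k)\})$ does not depend on the choice of $s_1\prec\dots\prec s_k$ in $\Y$.
\end{Lemma}
\begin{proof}
This is clear for $k\leq1$, so let $k\geq2$. Call two $k$-subsets of $\Y$ equivalent if they give the same tableau for every word. If $t$ is maximal in $S$, then $S$ is equivalent to every $k$-subset of $J(t)$ containing $t$. This follows from (I2) and induction on $k$, as $t$ is an end of $J(t)$. By Lemma \ref{climb} every $k$-subset is equivalent to one containing $y$, and all of these are equivalent since $J(y)=\Y$.
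\end{proof}

We may therefore speak of the tableau and the shape of a short word. For distinct $x,x'\in\X$ write $x\to x'$ if the word $xx'$ has shape $(2)$. By (I1), exactly one of $x\to x'$ and $x'\to x$ holds. If $\to$ is a total order, and we use it as $\prec$ on $\X$, then $\sh=\la$ in sizes at most two, since a biword of size two with a repeated letter has its shape determined by its contents.

\begin{Lemma}\label{step}
Fix a total order $\prec$ on $\X$, and let $n\geq3$. Assume that in sizes less than $n$ we have $\sh=\la$ and $\tP$ is constant on $\equiv$-classes. Then in size $n$ we have $\sh=\la$, and $\tP$ is constant on components.
\end{Lemma}
\begin{proof}
The last assertion follows from Lemma \ref{link} and (I2). Fix left and right contents of size $n$. By (I1) and Theorem \ref{exist}, $\sh$ and $\la$ take each value equally often on the biwords with these contents. For such a biword $w$ put $\sigma=\sh(w)$ and $\nu=\la(w)$. It suffices to prove that
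\begin{equation}\label{ineq}
\sigma_i\leq\nu_i\quad\text{for all }i\geq2,
\end{equation}
since summing over $w$ then gives equality.

If $w$ is not spread, then $\sigma=\nu$. Suppose that $w$ is spread and that $\nu$ has at least two rows. For every $w'$ in the component of $w$, and every top letter $t$ of $w'$, the shape $\sigma/\la(w'\setminus t)$ is a $t$-strip. So $\sigma$ has at least two rows, by Theorem \ref{conn}(i). By Theorem \ref{conn}(ii), either $\sigma/(\nu_2,\nu_3,\dots)$ is a horizontal strip, or $\nu$ has two rows and $\sigma/(\nu_1)$ is a horizontal strip. Both imply \eqref{ineq}.

We have shown in particular that $\sigma=(n)$ implies $\nu=(n)$. The converse follows by counting, so \eqref{ineq} also holds when $\nu$ has one row.
\end{proof}

\begin{Corollary}\label{degtwo}
Let $\sh$ be a correspondence on $(\X,\Y)$, with $\Y$ ample. Suppose that $\to$ is a total order $\prec$, and that the initial segments of some ordering of $\X$ are $\prec$-intervals. Then $\sh=\la$.
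\end{Corollary}
\begin{proof}
Let $\tP$ be the insertion for that ordering. If $\sh=\la$ in sizes less than $n$, then $\tP$ is constant on $\equiv$-classes in those sizes, by Theorem \ref{exist}(i). Apply Lemma \ref{step} and induction.
\end{proof}

\subsection{Split alphabets}
We write $w\approx w'$ when $\tP(w)=\tP(w')$. When $\Y=\{z\prec s\prec y\}$ is split, with $z$ odd and $s<y$ even, we write $u\cdot v\cdot v'$ for the biword in which the multisets $u,v,v'$ are paired with $z,s,y$ respectively.

\begin{Theorem}\label{main}
Let $\X$ and $\Y$ be split. If $|\Y|\geq3$, then there are exactly two correspondences on $(\X,\Y)$, namely $\sRSK$ and its dual conjugate, and both are symmetric. If $|\Y|=2$, then there are infinitely many correspondences.
\end{Theorem}
\begin{proof}
Let $|\Y|\geq3$. By Theorem \ref{exist} and Lemma \ref{muth}, $\sRSK$ and its dual conjugate are symmetric correspondences, and they differ in size two. Let $\sh$ be any correspondence.

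\emph{Claim: on each three-letter subset $T\subseteq\X$ containing both parities, $\to$ is a total order, whose middle letter is the non-maximal letter of $T$.}

Grant the claim. Then two letters of equal parity are related in the same way to each letter of the other parity. So either all odd letters point to all even letters, or the reverse holds. By the claim again, $\to$ is Muth's order in the first case and its reverse in the second. Corollary \ref{degtwo} then finishes the proof.

To prove the claim, restrict to $T$ and to a split three-letter subset of $\Y$. The claim is unaffected by duality and by reversing $\prec$ on $\Y$, so we may assume that $\Y=\{z\prec s\prec y\}$ as above.

(a) Suppose that $\to$ is a total order on $T$, and name the letters so that $1\to2\to3$. One of the two maximal letters of $T$ is $1$ or $3$. An ordering ending with that letter satisfies the hypothesis of Corollary \ref{degtwo}, so $\sh=\la$. If $2$ is maximal, then $\la(w)/\la(w|_{\{1,3\}})$ must always be a $2$-strip. But if $2$ is even, $w=\emp\cdot23\cdot12$ has $\pi(w)=2413$, and this skew shape is $(2,2)/(1,1)$. If $2$ is odd, $w=2\cdot13\cdot2$ has $\pi(w)=3142$, and it is $(2,2)/(2)$. So $2$ is not maximal.

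(b) Suppose that $1\to2\to3\to1$, where $2$ names the non-maximal letter. Both $\{1,2\}$ and $\{2,3\}$ are ideals. Use an ordering of $T$ ending with $3$, and consider the six words of content $123$. In the word of shape $(3)$, the first two letters and the last two letters have shape $(2)$, so it is $123$, $231$ or $312$. Its restrictions to $\{1,2\}$ and $\{2,3\}$ also have shape $(2)$, so it is $123$. Likewise the word of shape $(1,1,1)$ is $321$. The tableaux of the other four words are determined by their restrictions to $\{1,2\}$, so
\[
213\approx231,\qquad132\approx312.
\]
One of the letters $1,3$ is even. Call it $\ell$, and let $a\to\ell\to b$. On each two-letter subset of $T$ we have $\sh=\la$, by Corollary \ref{degtwo}, and a tableau is determined by its shape and content. Applying (I2) alternately with $t=z$ and $t=y$, we get
\[
w:=\ell b\cdot a\cdot\ell\;\approx\;\ell b\cdot\emp\cdot a\ell\;\approx\;b\cdot\ell\cdot a\ell\;\approx\;b\cdot\ell\ell\cdot a\;\approx\;\ell b\cdot\ell\cdot a.
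\]
The parts which change have shapes $(2)$, $(1,1)$, $(2,1)$ and $(2,1)$ in turn. As $\emp\cdot\ell\cdot a$ has shape $(1,1)$ and $z$ is odd, $\sh(w)$ has at most two columns.

On the other hand, $w\setminus y=\ell b\cdot a\cdot\emp\approx\ell b\cdot\emp\cdot a\approx b\cdot\ell\cdot a$. If $\ell=1$, this is $2\cdot1\cdot3\approx2\cdot3\cdot1\approx2\cdot13\cdot\emp$. Then $w\approx2\cdot13\cdot1$, and $\emp\cdot13\cdot1$ has shape $(3)$ because $3\to1$. If $\ell=3$, it is $1\cdot3\cdot2\approx3\cdot1\cdot2\approx3\cdot12\cdot\emp$. Then $w\approx3\cdot12\cdot3$, and $\emp\cdot12\cdot3\approx1\cdot2\cdot3$ has shape $(3)$. In both cases $\sh(w)$ has at least three columns. This contradiction proves the claim.

Finally let $\Y=\{y,z\}$, with $y$ even, and let $x$ and $x'$ be the maximal even and odd letters of $\X$. Condition (I2) is now automatic, since $w\setminus t$ is determined by its left content. For $k\geq1$ consider the biwords
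\begin{equation}\label{swap}
\{(x,y)^k,(x',z)\}\quad\text{and}\quad\{(x,y)^{k-1},(x,z),(x',y)\},
\end{equation}
where exponents are multiplicities. They have equal contents, and their restrictions to proper ideals have equal shapes, so $\la$ takes different values on them. Neither is the restriction of a biword to a proper ideal. Exchanging these two values of $\la$ therefore just exchanges two pairs of tableaux, and gives a new correspondence for each $k$.
\end{proof}

\begin{Remark}
The uniqueness statement extends to infinite split alphabets by restriction to finite ones. For finite split alphabets of any size, the exchange \eqref{swap} preserves every axiom except possibly (I2), so (I2) cannot be omitted. We do not know whether it can be omitted for infinite alphabets with no maximal letters.
\end{Remark}

\subsection{Arbitrary insertions}

\begin{Theorem}\label{plactic}
Let $\Y$ be ample, with $|\Y|\geq4$, and let $\tP$ be an insertion on $(\X,\Y)$. Then $\to$ is a total order on $\X$. For this order $\sh=\la$, and $\tP(w)=\tP(w')$ if and only if $w\equiv w'$.
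\end{Theorem}
\begin{proof}
By Lemma \ref{words} and (I2), $\approx$ is preserved by adding a letter at either end of a word, up to length four. By (I1), a class of words of shape $\mu$ has as many members as there are standard tableaux of shape $\mu$. In length four it thus has at most three members. In a word of length three, the shapes of the first two and of the last two letters are contained in the shape of the word. In a class of shape $(2,1)$, one word begins with a pair of shape $(2)$ and the other with a pair of shape $(1,1)$.

Let $\ell\neq x$, with $\ell$ even. Of the three words of content $\ell\ell x$, one has shape $(3)$, and the other two form a class. The word of shape $(3)$ is $\ell\ell x$ if $\ell\to x$, and $x\ell\ell$ otherwise. With the dual argument for odd $\ell$, we obtain for $a\to\ell\to b$:
\begin{align*}
\ell a\ell&\approx\ell\ell a,&\ell b\ell&\approx b\ell\ell&&(\ell\text{ even}),\\
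\ell a\ell&\approx a\ell\ell,&\ell b\ell&\approx\ell\ell b&&(\ell\text{ odd}).
\end{align*}
For even $\ell$, the words $\ell b\ell a\approx b\ell\ell a\approx b\ell a\ell$ make up a whole class, and only the last ends in $\ell$. So $b\ell a$ is alone in its class, and has shape $(1,1,1)$. For odd $\ell$, the class $\ell a\ell b\approx a\ell\ell b\approx a\ell b\ell$ shows likewise that $a\ell b$ has shape $(3)$. If $\to$ had a cycle of length three, two of its letters would have equal parity. We would get two different words of the same content, both of shape $(3)$ or both of shape $(1,1,1)$, contrary to (I1). So $\to$ is a total order.

Let $1\to2\to3$. Either the Knuth relations $132\approx312$ and $213\approx231$ hold, or $132\approx213$ and $231\approx312$. (The latter are the forgotten relations of \cite{NS}.) In the second case we have
\begin{align*}
2123\approx2213\approx2132\approx1322&\quad\text{if $2$ is even,}\\
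3212\approx3122\approx2312\approx2231&\quad\text{if $2$ is odd,}
\end{align*}
and a class has four members. So the Knuth relations hold.

We now show by induction on the size $n$ that $\sh=\la$ and that $\tP$ is constant on each $\equiv$-class $C$. The first assertion is known for $n\leq2$, and follows from Lemma \ref{step} for $n\geq3$. If the shape of $C$ is a row or a column, there is only one tableau of that shape and content. Otherwise $n\geq3$, all members of $C$ are spread, and $\tP$ is constant on components. For $n=3$, each component contains a word by Theorem \ref{conn}(iv), and the Knuth relations apply. For $n\geq4$ there is only one component, by Theorem \ref{conn}(iii).

Lastly, an $\equiv$-class and an $\approx$-class of the same shape have the same finite size, by (I1). So the two relations coincide.
\end{proof}

\begin{Example}\label{exotic}
The theorem fails for the split alphabet $\Y=\{z\prec s\prec y\}$. Let $\X=\{1\prec2\prec3\}$ consist of odd letters. Let $\phi$ be the involution which makes the exchanges
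\begin{align*}
u\cdot13\cdot2&\leftrightarrow u\cdot23\cdot1,&u1\cdot3\cdot2&\leftrightarrow u2\cdot3\cdot1&&(1\notin u),\\
u1\cdot2\cdot13&\leftrightarrow u1\cdot3\cdot12,&u\cdot12\cdot13&\leftrightarrow u\cdot13\cdot12&&(\text{all }u),
\end{align*}
and fixes all other biwords. Let $\tP(w)$ be the plactic tableau of $\phi(w)$. By inspection $\la(\phi(w|_J))=\la(\phi(w)|_J)$ for each ideal $J$, which gives (I1).

For $t=s$, (I2) is automatic. For $t=y$, the classes of nonempty biwords without $y$ are the pairs $\{um\cdot v\cdot\emp,\ u\cdot mv\cdot\emp\}$, where $m$ is the least letter present, and each line of the display respects these pairs. For $t=z$, the classes of biwords without $z$ that are affected and have more than one member are, omitting the empty first factor,
\[
\{13\cdot2,\ 2\cdot13\},\qquad\{23\cdot1,\ 3\cdot12\},\qquad\{123\cdot1,\ 13\cdot12,\ 1\cdot123\}.
\]
After any $u$ is prefixed, $\phi$ carries each into an $\equiv$-class. So $\tP$ is an insertion, and $\to$ is $\prec$. But $\emp\cdot12\cdot13$ has $\sh=(2,2)$ and $\la=(3,1)$.
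\end{Example}

\section{Symmetry}\label{symsec}

We now allow both partial orders to be arbitrary.

\begin{Theorem}\label{symthm}
Let $\X$ and $\Y$ be alphabets with at least two letters each.
\begin{enumerate}
\item[(i)] There is a symmetric correspondence on $(\X,\Y)$ if and only if both alphabets have width at most two.
\item[(ii)] If $\Y$ is ample, with a fixed admissible order, then Theorem \ref{exist} gives a bijection from the admissible orders on $\X$ to the symmetric correspondences.
\item[(iii)] If $\Y$ is ample and $\X$ is connected of width two, there are exactly two symmetric correspondences.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $\sh$ be symmetric. Fix distinct $s,t\in\Y$, and for $x\neq x'$ write $x\to x'$ if $\{(x,s),(x',t)\}$ has shape $(2)$. As before, exactly one of $x\to x'$ and $x'\to x$ holds. Apply (I2) to the inverted biwords, with top letter $x$. It shows that this shape is the same for all $x'\in J(x)\setminus\{x\}$. So
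\begin{equation}\label{source}
\text{every }x\in\X\text{ is a source or a sink of }\to\text{ on }J(x).
\end{equation}
Any three letters include one which is maximal among them, so $\to$ has no cycle of length three, and is a total order. If $a\to x\to b$, with $a$ and $b$ in an ideal not containing $x$, then $a,b\in J(x)$, contrary to \eqref{source}. So $\to$ is admissible.

(i) The middle one of three pairwise incomparable letters would violate \eqref{source}. So $\X$ has width at most two, and likewise $\Y$. The converse is Theorem \ref{exist}(iii).

(ii) Take $s\prec t$. By Corollary \ref{degtwo}, $\sh=\la$ for the admissible order $\to$. Conversely, each admissible order gives a symmetric correspondence, from which it is recovered as $\to$.

(iii) In an admissible order each letter $x$ is first or last in $J(x)$, and incomparable letters make opposite choices. As $\X$ is connected, there are at most two systems of choices. The choices determine the order, because for any $x,x'$ we have $x'\in J(x)$ or $x\in J(x')$. An admissible order exists, and so does its reverse, so there are exactly two.
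\end{proof}

\begin{Remark}
By Lemma \ref{muth}, the existence statement for split alphabets recovers the two main theorems of \cite{M}. In Theorem \ref{symthm} the two chains of an alphabet need not be its parity classes, and there may be relations between them. For instance, two mutually incomparable chains of even letters, with at least three letters in all, form an ample alphabet. So uniqueness also holds for the doubly colored biwords and column-strict tableaux of \cite{SW}. When neither alphabet is ample, part (i) settles existence, but we have not classified the correspondences.
\end{Remark}

\end{document}
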